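# Permanence and Global Attractivity for the Neutral Delay Logistic Equation

Claude

*Autonomous unpublished manuscript*

**Abstract**: We study the neutral logistic equation of Gopalsamy and Zhang, $N'(t)=rN(t)[1-(N(t-\tau)+cN'(t-\tau))/K]$, with positive parameters and arbitrary positive initial data. The equation is shown to be permanent for all values of the parameters, which settles the question of the boundedness of its solutions. If $rc<1$, the derivatives of the solutions are ultimately bounded as well, for every delay. The equilibrium $K$ is globally attractive if $4(r\tau)^2+(rc)^2\le 1$. When either $r\tau$ or $rc$ is below an absolute constant, a sharp result holds: for $rc<1$, the equilibrium is globally attractive up to and including the boundary of local stability.

## 1. Introduction

In population models of neutral type, the per capita growth rate depends on both the past size of the population and its past rate of change. Such models go back to the observation of Smith [12] that a growing population consumes more food than a stationary one of the same size. Their local behaviour can be read from a characteristic equation, but much less is known about their global dynamics. Solutions do not become smoother with time, and the neutral term is in general not contractive far from the equilibrium.

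The basic example is the equation introduced by Gopalsamy and Zhang [8],
$$N'(t)=rN(t)\Big[1-\frac{N(t-\tau)+cN'(t-\tau)}{K}\Big],\tag{1.1}$$
where $r,\tau,c,K>0$. Here $r$ is the intrinsic growth rate, $K$ is the carrying capacity, and $c$ weights the consumption due to growth. With
$$\alpha=r\tau,\qquad \rho=rc,\qquad x(t)=N(\tau t)/K,$$
the equation becomes
$$x'(t)=x(t)\big[\alpha(1-x(t-1))-\rho x'(t-1)\big].\tag{1.2}$$
As *admissible* initial conditions we take all positive Lipschitz functions on $[-1,0]$.

For $\rho=0$, (1.2) is the Hutchinson–Wright equation. Wright [15] proved that the equilibrium $1$ is globally attractive for $\alpha\le 3/2$. His conjecture that this remains true for $\alpha\le\pi/2$ was established by Bánhelyi et al. [1] and van den Berg and Jaquette [13]. For $0<\rho<1$, the equilibrium is locally asymptotically stable if $\alpha<\alpha^*(\rho)$ and unstable if $\alpha>\alpha^*(\rho)$, where
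$$\alpha^*(\rho)=\sqrt{1-\rho^2}\,\arccos(-\rho).\tag{1.3}$$
For $\rho>1$ the linearised equation is unstable for every delay. See [7, 8, 10] for these facts, and [14] for the Hopf bifurcation.

The boundedness of solutions was left open in [8]. Kuang and Feldstein [11] gave a partial answer in the form of sufficient conditions; see also [10, Chapter 9]. The stability tests for the nonlinear equation that we know of, such as those given and reviewed in [2], are local. Global stability conditions for neutral equations of logistic type, there with variable coefficients and delays, are among the open problems listed by Berezansky and Braverman [3]. The obstacle is that the coefficient of $x'(t-1)$ in (1.2) is $\rho x(t)$, which may exceed $1$ even when $\rho<1$.

Our purpose is to give global results for (1.2) with no restriction on the size of the initial data. We solve the boundedness problem for all parameters, and obtain an explicit criterion for global attractivity that applies to every $\rho<1$. We also prove the neutral analogue of Wright's conjecture, namely global attractivity for all $\alpha\le\alpha^*(\rho)$, when $\rho$ is close to $1$ or close to $0$. For intermediate $\rho$ this sharp statement is not proved here.

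The proofs use frequency-domain multipliers in the tradition of Popov and of Zames and Falb (see [5]). They also use the fluctuation lemma [9] together with limits of time translates, as is done for Lotka–Volterra systems by Faria and Muroya [6].

The paper is arranged as follows. Section 2 rewrites (1.2) as a difference equation coupled with a differential equation. Section 3 treats permanence and the boundedness of derivatives. The explicit criterion is proved in Section 4. Section 5 contains the sharp results and ends with a summary.

## 2. An equivalent formulation

For a positive solution $x$ of (1.2), put
$$y=\ln x,\qquad u=x-1=e^y-1,\qquad q=u-y\ge0 .$$
Then (1.2) is equivalent to
$$z(t)=y(t)+\rho u(t-1),\qquad z'(t)=-\alpha u(t-1),\qquad t\ge0.\tag{2.1}$$
By the method of steps, each admissible initial condition gives a unique positive solution on $[-1,\infty)$. It is locally Lipschitz and satisfies (1.2) almost everywhere, and $z$ is of class $C^1$. Only these solutions are considered, and estimates for $x'$ and $y'$ are meant almost everywhere. The equilibrium is *globally attractive* if $x(t)\to1$ for all of them, and *globally asymptotically stable* (GAS) if it is also stable.

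We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R)$, and $\hat f(\omega)=\int f(t)e^{-i\omega t}dt$. In (2.1), $y$ depends linearly on $u$, with transfer function
$$G(\omega)=\Big(-\rho+\frac{i\alpha}{\omega}\Big)e^{-i\omega}.$$
Thus
$$1-G(\omega)=e^{-i\omega}\Big[\cos\omega+\rho+i\Big(\sin\omega-\frac\alpha\omega\Big)\Big].\tag{2.2}$$
We also set
$$S(\omega)=\frac1{1-G(\omega)}=\frac{i\omega}{i\omega+(\alpha+i\rho\omega)e^{-i\omega}},$$
which is smooth near $0$, with $S(0)=0$. For $0\le\rho<1$, let
$$\theta=\arccos(-\rho)\in[\pi/2,\pi),\qquad \sigma=\frac{\sin\theta}{\theta}\in(0,2/\pi],$$
so that $\alpha^*(\rho)=\theta\sin\theta$.

**Lemma 2.1.** *Let $0\le\rho<1$ and $0<\alpha\le\alpha^*(\rho)$. Then $1-G(\omega)\neq0$ for $\omega\ne0,\pm\theta$, and*
$$W(\omega):=\operatorname{Re}\big[(1+\sigma e^{i\omega})(1-G(\omega))\big]\ge0,\qquad \omega\ne0 .$$

*Proof.* By (2.2), at a zero of $1-G$ we have $\cos\omega=-\rho$ and $\alpha=|\omega|\sin\theta$. The first equality gives $|\omega|\ge\theta$, and the second gives $|\omega|\le\theta$.

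Next,
$$W(\omega)=1+\rho\cos\omega+\sigma(\cos\omega+\rho)-\alpha\frac{\sin\omega}{\omega}.$$
Let $\phi\in[0,\pi]$ satisfy $\cos\phi=\cos\omega$. Then $\alpha\sin\omega/\omega\le\alpha^*\sin\phi/\phi$. The derivative of $\sin\phi/\phi$ with respect to $\cos\phi$ is
$$\frac{1-\phi\cot\phi}{\phi^2}=\sum_{k\ge1}\frac{2}{k^2\pi^2-\phi^2},$$
which increases with $\phi$. Hence $\sin\phi/\phi$ is a concave function of $\cos\phi$. Its tangent at $\phi=\theta$ gives
$$\alpha^*\frac{\sin\phi}{\phi}\le1-\rho^2+(\sigma+\rho)(\cos\phi+\rho)=1+\rho\cos\omega+\sigma(\cos\omega+\rho).\qquad\blacksquare$$

## 3. Permanence and boundedness of derivatives

Throughout this section, $X=e^{\alpha+\rho}$ and $\kappa=\alpha/(1+\rho)$.

**Theorem 3.1.** *For all $\alpha,\rho>0$, equation (1.2) is permanent. More precisely, every solution satisfies $\limsup_{t\to\infty}z(t)\le\alpha$ and*
$$e^{-\rho-(\alpha+\rho)(X-1)}\le\liminf_{t\to\infty}x(t)\le\limsup_{t\to\infty}x(t)\le X .$$

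*Proof.* Let $h(t)=z(t+1)+\rho z(t)$. Since $u\ge y$,
$$h'(t)=-\alpha\big[u(t)+\rho u(t-1)\big]\le-\alpha z(t).$$
Since $u>-1$, we have $z'\le\alpha$, and therefore
$$(1+\rho)z(t+1)-\rho\alpha\le h(t)\le(1+\rho)z(t)+\alpha .$$
The right inequality gives $h'\le-\kappa(h-\alpha)$, so $\limsup h\le\alpha$. The left one then gives $\limsup z\le\alpha$. As $y\le z+\rho$, the upper bound for $x$ follows.

Fix $\varepsilon>0$ and put $A=X-1+\varepsilon$. For large $t$ we have $u\le A$, hence $z(t-1)\le z(t)+\alpha A$. If $t$ is large and $z(t)\le-\rho-\alpha A-\varepsilon$, then $y(t-1)\le-\varepsilon$, and so $z'(t)\ge\alpha(1-e^{-\varepsilon})$. Consequently
$$\liminf_{t\to\infty} z(t)\ge-\rho-\alpha A-\varepsilon .$$
It remains to use $y\ge z-\rho A$ and let $\varepsilon\to0$. $\blacksquare$

**Remark 3.1.** The upper estimate extends to
$$x'(t)=x(t)[a(t)-b(t)x(t-1)-\rho(t)x'(t-1)],$$
with $a,b$ continuous, $\rho\in C^1$, $a\le\bar a$, $0\le\rho\le\bar\rho$ and $b-\rho'\ge\beta>0$. Indeed, $z=\ln x+\rho\, x(\cdot-1)$ satisfies $z'\le\bar a-\beta x(\cdot-1)$. Hence $h=z(\cdot+1)+z$ satisfies $h'\le2\bar a-\beta z/\max(1,\bar\rho)$, and we conclude as before that $x$ is bounded.

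The derivative of $y$ obeys the recursion
$$y'(t)=-\alpha u(t-1)-\rho x(t-1)y'(t-1).\tag{3.1}$$
A single factor $\rho x(t-1)$ may be large. We show that products of consecutive values of $x$ nevertheless cannot grow exponentially.

**Theorem 3.2.** *If $\rho<1$, then for every $\alpha>0$ all solutions of (1.2) satisfy*
$$\limsup_{t\to\infty}|x'(t)|\le\frac{\alpha X^2e^{X}}{1-\rho}.$$

*Proof.* Fix $X_1>X$ and $t_0\ge0$ with $x\le X_1$ on $[t_0,\infty)$, and let $B=\sup|z|$. For $n\ge1$ and $t\ge t_0$, define
$$Y_n(t)=\sum_{j=1}^ny(t+j),\qquad U_n(t)=\sum_{j=0}^{n-1}u(t+j),\qquad Z_n(t)=\sum_{j=1}^nz(t+j).$$
From (2.1) and $y\le u$,
$$Z_n=Y_n+\rho U_n,\qquad Z_n'=-\alpha U_n,\qquad Y_n\le U_n+X_1 .$$
It follows that $Z_n'\le-\kappa(Z_n-X_1)$ and $(1+\rho)Y_n\le Z_n+\rho X_1$. Since $Z_n(t_0)\le nB$, we obtain
$$Y_n(t)\le X_1+nBe^{-\kappa(t-t_0)}.$$
Choose $\varepsilon>0$ with $\rho e^{\varepsilon}<1$. There is then $t_1\ge t_0$, independent of $n$, such that
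$$x(t+1)x(t+2)\cdots x(t+n)\le e^{X_1+n\varepsilon},\qquad t\ge t_1,\ n\ge1.\tag{3.2}$$
For large $t$, iterate (3.1) $n$ times, where $t-n\in[t_1+1,t_1+2)$. By (3.2),
$$|y'(t)|\le\alpha X_1e^{X_1}\sum_{k=0}^{n-1}(\rho e^{\varepsilon})^k+e^{X_1}(\rho e^{\varepsilon})^n|y'(t-n)| .$$
The last term tends to zero as $t\to\infty$. Since $x'=xy'$, the result follows on letting $\varepsilon\to0$ and $X_1\to X$. $\blacksquare$

**Remark 3.2.** Take initial functions that tend uniformly to $1$ and have Lipschitz constant $1$. By (2.1), the solutions tend to $1$ uniformly on compact intervals. By (3.1), the supremum of $|x'|$ on $[n-1,n]$ tends to $\rho^n$. Thus, for $\rho>1$, derivatives can be amplified by arbitrarily large factors.

## 4. Global attractivity of the positive equilibrium

We need an elementary inequality for two values of the nonlinearity.

**Lemma 4.1.** *Let $a,b\le6/5$, $U=e^a-1$ and $V=e^b-1$. Then*
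$$aU\ge\tfrac12U^2,\qquad \tfrac12(aU+bV)+UV\ge\tfrac1{16}(U+V)^2 .$$

*Proof.* The function $a/(e^a-1)$ decreases and exceeds $1/2$ at $a=6/5$. This proves the first inequality, and also the second when $UV\ge0$.

By symmetry, it remains to treat $b<0<a$. Fix $a$ and consider, for $-1<V\le0$,
$$F(V)=\tfrac12\big(aU+V\ln(1+V)\big)+UV-\tfrac1{16}(U+V)^2 .$$
Then $F''(V)=\frac12(e^{-b}+e^{-2b})-\frac18>0$. With $V_0=e^{-a}-1$ and $k=\cosh a-1$,
$$F(V_0)=a\sinh a-2k-\frac{k^2}4,\qquad F'(V_0)=\frac k4+\frac{\sinh a-a}{2}.$$
Comparison of power series gives $\sinh a-a\le ak/3$, so $0<F'(V_0)\le\frac k4e^{2a/3}$.

For $V\ge V_0$, convexity gives $F(V)\ge F(V_0)$. For $V\le V_0$ we have $F''\ge\frac78e^{3a/2}$. In both cases,
$$F(V)\ge F(V_0)-\frac{F'(V_0)^2}{\frac74e^{3a/2}}\ge F(V_0)-\frac{k^2}{28}=a\sinh a-2k-\frac27k^2 .$$
With $t=a/2\le3/5$, the last expression equals
$$4\sinh^2t\,\big(t\coth t-1-\tfrac27\sinh^2t\big).$$
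It is positive, because
$$t\coth t-1=\sum_{j\ge1}\frac{2t^2}{t^2+j^2\pi^2}\ge\frac{t^2}3-\frac{t^4}{45}\ge0.325\,t^2,$$
whereas $\frac27\sinh^2t\le\frac27(1.062\,t)^2<0.323\,t^2$. $\blacksquare$

**Theorem 4.1.** *If $\alpha,\rho>0$ satisfy*
$$4\alpha^2+\rho^2\le1,\tag{4.1}$$
*then the equilibrium $1$ of (1.2) is GAS.*

*Proof.* Since $\rho<1$ and $\alpha<\alpha^*(\rho)$, only attractivity needs proof. By (4.1), $\alpha+\rho\le\sqrt5/2<6/5$. Theorem 3.1 therefore gives $t_0\ge0$ with $y\le6/5$ on $[t_0,\infty)$.

For $T>t_0$, let $u_T,y_T$ equal $u,y$ on $[t_0,T]$ and vanish elsewhere. Below, $O(1)$ denotes quantities bounded as $T\to\infty$. By (2.1),
$$\int_{t_0}^Tu(t)z(t+1)\,dt=\frac{z^2(t_0+1)-z^2(T+1)}{2\alpha}=O(1),$$
and $z(t)=z(t+1)+\alpha\int_0^1u(t-\xi)\,d\xi$. Hence
$$J:=\int_{\mathbb R}u_T(t)\big[y_T(t)+\rho u_T(t-1)\big]dt=\alpha\int_0^1\!\!\int_{\mathbb R}u_T(t)u_T(t-\xi)\,dt\,d\xi+O(1).\tag{4.2}$$

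Put $P=\|u_T\|_2^2$, and choose $s\in[0,1]$ with $\|u_T+u_T(\cdot-1)\|_2^2=4s^2P$. The double integral in (4.2) equals $\frac1{2\pi}\int\frac{\sin\omega}{\omega}|\hat u_T|^2d\omega$. We have $|\sin t/t|\le(2+|\cos t|)/3$ for all $t$: for $|t|\le\pi/2$ this is the Cusa–Huygens inequality, and otherwise it follows from $2/\pi<2/3$. Thus
$$\frac{\sin\omega}{\omega}\le\frac13\cos^2\frac\omega2+\frac23\Big|\cos\frac\omega2\Big| .$$
Plancherel's theorem and the Cauchy–Schwarz inequality now yield
$$J\le\frac\alpha3(s^2+2s)P+O(1).\tag{4.3}$$

On the other hand, $\int u_Tu_T(\cdot-1)=(2s^2-1)P$, and Lemma 4.1 gives
$$\int u_Ty_T\ge\frac P2,\qquad \int u_Ty_T+\int u_Tu_T(\cdot-1)\ge\frac{s^2}4P .\tag{4.4}$$

If $s^2\ge1/2$, then $J\ge P/2$. By (4.3), $(\frac12-\alpha)P\le O(1)$, where $\alpha<\frac12$.

If $s^2\le1/2$, combine the inequalities (4.4) with weights $1-\rho$ and $\rho$. Together with (4.3), this gives
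$$\Big(\frac12-g(s)\Big)P\le O(1),\qquad g(s)=\rho\Big(\frac12-\frac{s^2}4\Big)+2\alpha\,\frac{s^2+2s}{6}.$$
Here $g(0)=\rho/2<1/2$. For $0<s^2\le1/2$, (4.1) and the Cauchy–Schwarz inequality give
$$g(s)^2\le\frac14-s^2\Big(\frac14-\frac{s^2}{16}-\frac{(s+2)^2}{36}\Big)<\frac14 .$$
So the maximum of $g$ on $[0,1/\sqrt2]$ is less than $1/2$.

In both cases $P$ is bounded independently of $T$. Thus $u\in L^2(t_0,\infty)$. By Theorem 3.2, $u$ is uniformly continuous, and therefore $u(t)\to0$. $\blacksquare$

**Remark 4.1.** Condition (4.1) reads $\alpha\le\frac12\sqrt{1-\rho^2}$. By (1.3), this bound is within a factor $2\pi$ of the best possible one for every $\rho\in(0,1)$.

**Example 4.1.** Take $r=1$, $\tau=0.2$ and $c=0.9$ in (1.1). Then $4\alpha^2+\rho^2=0.97$, so every solution tends to $K$. The neutral coefficient $rcN(t)/K$ exceeds $1$ as soon as $N(t)>10K/9$.

## 5. Local versus global stability

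We first show that solutions of small amplitude converge, with one bound on the amplitude for the whole region $\alpha\le\alpha^*(\rho)$. This uniformity is essential. As $\rho\to1$, infinitely many characteristic roots approach the imaginary axis, so a centre manifold reduction at each parameter value would not be enough.

The next lemma provides a filter that separates the nearly resonant frequencies from the others.

**Lemma 5.1.** *There is an absolute constant $C_0$ with the following property. Let $0<\rho<1$, $0<\alpha\le\alpha^*(\rho)$ and $4\alpha^2+\rho^2>1$. Then there is a real even measure $\nu$ on $\mathbb R$, with $|\nu|(\mathbb R)\le C_0$ and $\int|t|\,d|\nu|<\infty$, whose Fourier transform $\chi$ satisfies:*

*(a) $0\le\chi\le1$, $\chi=0$ near $0$, $\chi=1$ near $\pm\theta$, and no three points of $\operatorname{supp}\chi$ (repetitions allowed) have sum zero;*

*(b) $|(1-\chi)S|\le C_0$;*

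*(c) if $R$ is the Fourier multiplier with symbol $(1-\chi)S$, then every real $v\in L^1\cap L^\infty$ with $\operatorname{supp}\hat v\subset\operatorname{supp}\chi$ satisfies*
$$\Gamma(v):=\int_{\mathbb R}\big(v+\sigma v(\cdot-1)\big)\,v\,\Big(\frac12R(v^2)-\frac13v^2\Big)dt\le-\frac1{360}\|v\|_4^4 .$$

*Proof.* *Case 1: $\rho$ close to $1$.* Fix a smooth, even, $2\pi$-periodic $\chi$ with values in $[0,1]$, equal to $1$ for $|\omega-\pi|\le\pi/8$ and to $0$ for $\pi/4\le|\omega-\pi|\le\pi$. It is the transform of a rapidly decaying measure on $\mathbb Z$. The sum of three points of its support is within $3\pi/4$ of an odd multiple of $\pi$, so it is not zero.

Let $\rho\ge0.95$. Then $|\theta-\pi|<\pi/8$, so (a) holds. On $\operatorname{supp}(1-\chi)$, (2.2) gives
$$|1-G|\ge\rho-\cos(\pi/8)>1/40 .$$
Hence $|S|\le40$ there, which proves (b). On the same set,
$$2\operatorname{Re}S-1=(1-|G|^2)|S|^2\le1600(1-\rho^2).$$
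By Plancherel's theorem and $\|v\,v(\cdot-1)\|_2\le\|v\|_4^2$,
$$\Gamma(v)\le\Big[\frac14+400(1-\rho^2)-\frac13+\Big(20+\frac13\Big)\sigma\Big]\|v\|_4^4 .$$
The bracket tends to $-1/12$ as $\rho\to1$. Thus (c) holds for $\rho\ge\rho_0$, with an absolute $\rho_0<1$.

*Case 2: $\rho\le\rho_0$.* The parameters now lie in the compact set
$$\Pi=\Big\{(\alpha,\rho):0\le\rho\le\rho_0,\ \tfrac12\sqrt{1-\rho_0^2}\le\alpha\le\alpha^*(\rho)\Big\}.$$
Fix an even $\chi_0\in C_c^\infty(-1,1)$ with values in $[0,1]$, equal to $1$ on $[-\frac12,\frac12]$. For $0<\eta\le1/4$, set
$$\chi(\omega)=\chi_0\Big(\frac{\omega-\theta}{\eta}\Big)+\chi_0\Big(\frac{\omega+\theta}{\eta}\Big).$$
Then (a) holds, and $\nu$ has a Schwartz density whose $L^1$ norm is bounded independently of $\eta$ and $\theta$. For fixed $\eta$, $(1-\chi)S$ is bounded uniformly on $\Pi$. For large $|\omega|$ this follows from $|G|^2=\rho^2+\alpha^2/\omega^2$, and for the remaining $\omega$ from Lemma 2.1 and compactness.

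Write $v=p+\bar p$, where $\hat p$ is supported in $[\theta-\eta,\theta+\eta]$. Bernstein's inequality gives
$$\|p(\cdot-1)-e^{-i\theta}p\|_4\le\eta\|p\|_4 .$$
The functions $|p|^2$, $p^2$, $\bar p^2$ have spectra within $2\eta$ of $0$, $2\theta$, $-2\theta$, respectively. They are therefore orthogonal in $L^2$, and $\|v\|_4^4=6\|p\|_4^4$. On these three bands $\chi=0$, and $S$ is Lipschitz uniformly in $\eta$ and on $\Pi$.

Put $D=1+\sigma e^{i\theta}$ and $S_2=S(2\theta)$. Since $S(0)=0$, the following identities hold up to errors of $L^2$ norm at most a fixed multiple of $\eta\|p\|_4^2$:
$$\big(v+\sigma v(\cdot-1)\big)v=\bar Dp^2+D\bar p^2+2(\operatorname{Re}D)|p|^2,\qquad R(v^2)=S_2p^2+\bar S_2\bar p^2 .$$
Using $v^2=p^2+\bar p^2+2|p|^2$, we obtain
$$\Gamma(v)\le\big(\operatorname{Re}[D(S_2-2)]+L\eta\big)\|p\|_4^4,$$
where $L$ is independent of $\eta$ and of $(\alpha,\rho)\in\Pi$.

Since $\sin2\theta\le0$, we have $\operatorname{Re}G(2\theta)\le\rho(1-2\rho^2)<2/7$, and so $|S_2|<7/5$. Since $\sigma\le2/\pi$, we have $|D|>1/3$ and $\operatorname{Re}D\ge\sqrt{1-\sigma^2}\,|D|\ge\frac34|D|$. Therefore
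$$\operatorname{Re}[D(S_2-2)]\le\Big(\frac75-\frac32\Big)|D|\le-\frac1{30}.$$
Fixing $\eta$ with $L\eta\le1/60$ gives (c). $\blacksquare$

**Theorem 5.1.** *There is an absolute constant $\delta>0$ such that, for all $0<\rho<1$ and $0<\alpha\le\alpha^*(\rho)$, every solution of (1.2) with $\limsup_{t\to\infty}|x(t)-1|<\delta$ tends to $1$.*

*Proof.* By Theorem 4.1, we may assume $4\alpha^2+\rho^2>1$. Take $\nu,\chi,R$ from Lemma 5.1. Let $\delta\le1/2$, and suppose $|u|\le\delta$ on $[t_0,\infty)$. By Theorem 3.2, it suffices to prove that $u\in L^4(t_0,\infty)$. Assume the contrary, so that
$$Q:=\int_{t_0}^Tu^4\,dt\to\infty\qquad\text{as }T\to\infty .$$
In this proof, $u,y,q$ denote the restrictions to $[t_0,T]$, extended by zero, while $z$ is not truncated. The letter $C$ denotes constants depending only on $C_0$. Set
$$v=\nu*u,\qquad w=u-v,\qquad m=v+\sigma v(\cdot-1).$$
Each of these functions has $L^\infty$ norm at most $C\delta$ and $L^4$ norm at most $CQ^{1/4}$.

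*Claim 1. For large $T$,*
$$\int mq\ge-\delta Q,\qquad \|w-Rq\|_2\le\delta Q^{1/2}.\tag{5.1}$$

Let $\psi$ be continuous, equal to $1$ on $[t_0+2,T-1]$, equal to $0$ outside $[t_0+1,T]$, and affine on the two remaining intervals. By (2.1), the functions
$$f_1=\psi z-y-\rho u(\cdot-1),\qquad f_2=(\psi z)'+\alpha u(\cdot-1)$$
vanish outside $[t_0,t_0+2]\cup[T-1,T+1]$ and are bounded independently of $T$. Taking Fourier transforms and eliminating $\widehat{\psi z}$, we get
$$\hat q=(1-G)\hat u+\hat f_1-\frac{\hat f_2}{i\omega}.\tag{5.2}$$

The measure $\nu$ has total mass zero and a finite first moment. Hence $\ell(t)=\nu((-\infty,t])$ is integrable, with $\hat\ell=\chi/(i\omega)$. From (5.2) and Plancherel's theorem,
$$\int mq=\frac1{2\pi}\int\chi W|\hat u|^2d\omega+\int\big(u+\sigma u(\cdot-1)\big)(\nu*f_1-\ell*f_2)\,dt .$$
The first term is non-negative by Lemma 2.1, and the second is bounded independently of $T$.

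Formula (5.2) also gives
$$\hat w=(1-\chi)S\hat q-(1-\chi)S\hat f_1+(1-\chi)\frac{S}{i\omega}\hat f_2 .$$
The function $(1-\chi)S/(i\omega)$ is bounded, by (b) and because $S$ is smooth and vanishes at $0$. So $\|w-Rq\|_2$ is bounded independently of $T$. Since $Q\to\infty$, Claim 1 follows.

*Claim 2. For large $T$, $\Gamma(v)\ge-C\delta Q$.*

We have $0\le q\le u^2$ and $|q-u^2/2+u^3/3|\le Cu^4$. By (5.1) and (b), $\|w\|_2\le CQ^{1/2}$. Hence
$$\|u^2-v^2\|_2=\|w(u+v)\|_2\le C\delta Q^{1/2}.\tag{5.3}$$
It follows that $\|q-v^2/2\|_2\le C\delta Q^{1/2}$, and then, by (5.1),
$$\|w-\tfrac12R(v^2)\|_2\le C\delta Q^{1/2}.\tag{5.4}$$
Next write
$$q=\tfrac12v^2+vw-\tfrac13v^3+E,\qquad |E|\le C\big(w^2+|w|(u^2+v^2)+u^4\big).$$
Then $\|E\|_1\le CQ$, so $|\int mE|\le C\delta Q$. By (a), $\int mv^2=0$. Using (5.4) and $\|mv\|_2\le CQ^{1/2}$, we conclude that
$$\Big|\int mq-\Gamma(v)\Big|\le C\delta Q .$$
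Together with (5.1), this proves Claim 2.

If $\delta$ is small, (5.3) gives $\|v\|_4^4\ge Q/2$, and (c) then gives $\Gamma(v)\le-Q/720$. This contradicts Claim 2 once $C\delta<1/720$. $\blacksquare$

To apply Theorem 5.1, we must show that all solutions eventually have small amplitude. This will follow from two limiting problems.

**Lemma 5.2.** *Let $0\le\rho\le1$ and $\zeta\le0$. The only bounded sequence $(Y_j)_{j\in\mathbb Z}$ with*
$$Y_{j+1}=\zeta-\rho(e^{Y_j}-1)\tag{5.5}$$
*is the constant $Y^*$ determined by $Y^*+\rho(e^{Y^*}-1)=\zeta$.*

*Proof.* Clearly $Y^*\le0$. The sequence $Y_j-Y^*$ satisfies (5.5) with $\zeta$ replaced by $0$ and $\rho$ by $\rho e^{Y^*}\le1$. Let $L$ and $l$ be the suprema of its positive and negative parts. Then $L\le1-e^{-l}$ and $l\le e^L-1$, a pair of inequalities of the kind used by Wright [15]. Hence $L<1$ and $-\ln(1-L)\le e^L-1$. Comparing power series gives $L=0$, and then $l=0$. $\blacksquare$

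The second limiting problem is Wright's equation,
$$Y'(t)=-\alpha\big(e^{Y(t-1)}-1\big),\qquad0<\alpha\le\pi/2.\tag{5.6}$$
Its zero solution is globally attractive [13]. It is also stable: by linearisation if $\alpha<\pi/2$, and because the first Lyapunov coefficient is negative if $\alpha=\pi/2$ [4]. It therefore attracts compact sets uniformly. A solution bounded on $\mathbb R$ has a precompact invariant orbit, so *zero is the only solution of (5.6) bounded on $\mathbb R$.*

We can now prove the sharp result.

**Theorem 5.2.** *There is an absolute constant $\varepsilon_0>0$ such that the equilibrium $1$ of (1.2) is globally attractive whenever*
$$0<\rho<1,\qquad0<\alpha\le\alpha^*(\rho),\qquad\min(\alpha,\rho)\le\varepsilon_0 .$$

*Proof.* Suppose not. By Theorem 5.1, there are parameters $0<\rho_n<1$ and $0<\alpha_n\le\alpha^*(\rho_n)$ with $\min(\alpha_n,\rho_n)\to0$, and corresponding solutions with
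$$\limsup_{t\to\infty}|u_n(t)|\ge\delta .\tag{5.7}$$
Since $\alpha_n\le\pi$, Theorem 3.1 allows us to translate time so that $|y_n|\le B$ on $[-1,\infty)$, with $B$ independent of $n$. We may assume $(\alpha_n,\rho_n)\to(\alpha,\rho)$, and we pass to further subsequences without comment.

*Case 1: $\alpha=0$.* Here $|z_n'|\le\alpha_ne^B\to0$. Suppose that $t_n\to\infty$ and $z_n(t_n)\to\zeta$. A diagonal argument gives limits
$$Y_j=\lim_{n\to\infty}y_n(t_n+j),\qquad j\in\mathbb Z,$$
and by (2.1) they form a bounded solution of (5.5).

Let $\zeta_n=\liminf_{t\to\infty}z_n(t)$. By Theorem 3.1, $\zeta_n\le\alpha_n$, so we may assume $\zeta_n\to\zeta\le0$. By the fluctuation lemma [9], a bounded $C^1$ function approaches its lower limit along a sequence on which its derivative tends to zero. Thus there are $t_n\ge n$ with
$$|z_n(t_n)-\zeta_n|\le1/n,\qquad |z_n'(t_n)|\le\alpha_n/n .$$
The second inequality says that $|u_n(t_n-1)|\le1/n$, so the limiting sequence has $Y_{-1}=0$. Lemma 5.2 gives $Y^*=0$, and hence $\zeta=0$. Together with $\limsup_{t\to\infty}z_n(t)\le\alpha_n$, this shows that
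$$\limsup_{t\to\infty}|z_n(t)|\to0\qquad\text{as }n\to\infty .$$

By (5.7), we can now choose new times $t_n\ge n$ with $|u_n(t_n)|\ge\delta/2$ and $z_n(t_n)\to0$. The limiting sequence solves (5.5) with $\zeta=0$ and has $Y_0\ne0$. This contradicts Lemma 5.2.

*Case 2: $\alpha>0$.* Then $\rho=0$ and $\alpha\le\alpha^*(0)=\pi/2$. Choose $t_n\ge n$ with $|u_n(t_n)|\ge\delta/2$. The functions $z_n(t_n+\cdot)$ are uniformly bounded and uniformly Lipschitz, and $z_n-y_n\to0$ uniformly. Hence $y_n(t_n+\cdot)$ converges, uniformly on compact sets, to a solution $Y$ of (5.6) that is bounded on $\mathbb R$ and has $Y(0)\neq0$. This is impossible. $\blacksquare$

**Remark 5.1.** Since $\alpha^*(\rho)\to0$ as $\rho\to1$, Theorem 5.2 covers the entire interval $0<\alpha\le\alpha^*(\rho)$ both for $\rho$ near $1$ and for $\rho$ near $0$. Case 1 of the proof does not use the computer-assisted results of [1, 13]. We have not computed $\delta$ or $\varepsilon_0$.

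**Remark 5.2.** It remains open whether $\alpha\le\alpha^*(\rho)$ implies global attractivity for every $\rho\in(0,1)$. A counterexample would have $\alpha,\rho>\varepsilon_0$ and $4\alpha^2+\rho^2>1$. Its non-convergent solution would be bounded, have a bounded derivative, and satisfy $\limsup_{t\to\infty}|x(t)-1|\ge\delta$.

In terms of the original parameters, our results read as follows.

**Proposition 5.1.** *Consider (1.1) with $r,\tau,c,K>0$ and positive Lipschitz initial data.*

*(i) The equation is permanent, and $\limsup_{t\to\infty}N(t)\le Ke^{r(\tau+c)}$.*

*(ii) If $rc<1$, then $\limsup_{t\to\infty}|N'(t)|$ is bounded by a constant independent of the solution.*

*(iii) If $r^2(4\tau^2+c^2)\le1$, then $K$ is GAS.*

*(iv) If $rc<1$ and $\min(r\tau,rc)\le\varepsilon_0$, then $K$ is globally attractive for $r\tau\le\sqrt{1-r^2c^2}\,\arccos(-rc)$ and unstable otherwise. In this range, $K$ is GAS if and only if it is locally asymptotically stable.*
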